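# Efficient inference on cointegrating vectors with many stochastic trends

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many stochastic trends a cointegrated system can contain before efficient inference on its coefficients becomes impossible. The short-run dynamics is nonparametric, no sparsity is imposed, and the number of cointegrating relations is unrestricted. With $s$ trends, $T$ observations and short-run dynamics of smoothness $\nu$, an efficient estimator exists if and only if $s=o(T^{2\nu/(2\nu+1)})$. For Gaussian processes with geometrically decaying dynamics the condition is $s=o(T/\log T)$. Below this frontier, a low-frequency regression is efficient and delivers valid $F$ tests. When $s$ diverges, it remains so if the roots are only local to unity. Above the frontier, a lower bound on the error of every estimator is derived; it is attained, up to $s$ proportional to $T$, when the trends are Gaussian random walks.

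## 1. Introduction

In fixed dimension, efficient inference on cointegrating vectors has a settled theory. Gaussian maximum likelihood (Johansen 1991; Phillips 1991), regression with leads and lags (Saikkonen 1991; Stock and Watson 1993) and instrumental variables based on deterministic functions (Phillips 2014) share one mixed-Gaussian limit. Franchi, Georgiev and Paruolo (2024), FGP hereafter, reach this limit through canonical correlations, and they target systems with tens or hundreds of variables.

The theory in FGP keeps the dimension fixed, and their simulations show the cost. With 20 variables, 10 trends, 200 observations and white-noise errors, their nominal 5% Wald test rejects a true null 86% of the time.

Work with diverging dimension has mostly concerned the cointegration rank, see Onatski and Wang (2018) and Bykhovskaya and Gorin (2022). Results on the coefficients give consistency, as in Zhang, Robinson and Yao (2019) and Liang and Schienle (2019), or rely on sparsity, as in Smeekes and Wijler (2021), Gao et al. (2024) and Chen et al. (2026). These results leave open whether efficient inference on unrestricted coefficients survives as the number of trends grows, and where it stops.

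### 1.1. Contributions and relation with the literature

The present paper answers both questions. The answer depends on the number $s$ of trends and on a frontier $K_T$, which is set by the decay of the short-run dynamics.

| | Polynomial decay of order $\nu$ | Geometric decay |
|---|---|---|
| Frontier $K_T$ | $T^{2\nu/(2\nu+1)}$ | $T/\log T$ |
| Efficient error, $s=o(K_T)$ | $\sqrt s/T$ | $\sqrt s/T$ |
| Lower bound $\delta_T$, $s\ge K_T$ | $(s^2/T^3)^{(1+\nu)/(2\nu+3)}$ | $s\sqrt{\log T}/T^{3/2}$ |

There are four results.

1. **Efficiency is possible exactly when $s/K_T\to0$** (Theorems 4.2 and 5.1, Corollary 5.2). The impossibility covers all estimators. Under polynomial decay, the positive result does not require Gaussian innovations.
2. **Tests are valid when the regressors use up most of the degrees of freedom** (Theorem 4.1). The number of restrictions may diverge. In the FGP design just quoted, the test is exact.
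3. **The fragility to near unit roots found by Elliott (1998) disappears as $s\to\infty$** (Theorem 4.3).
4. **The rate $\delta_T$ is the minimax rate above the frontier when the trends are Gaussian random walks** (Theorem 5.3).

The estimator combines the leads and lags of Saikkonen (1991) with the projection on basis functions of Phillips (2014) and FGP. Hwang and Sun (2018) obtained $F$ limits for such projections with a fixed number of basis functions. Phillips and Kheifets (2024) study a growing number of instruments, and Franchi and Paruolo (2025) study hypotheses on the attractor space. All three keep the dimension of the system fixed.

Two proofs borrow ideas from elsewhere. The non-Gaussian argument uses a cumulant expansion as in Lytova and Pastur (2009). The estimator of Theorem 5.3 uses debiasing as in Zhang and Zhang (2014), with the flat-top kernel of Politis and Romano (1995).

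### 1.2. Organization and notation

Section 2 presents the model and Section 3 the estimators. Section 4 contains the positive results and Section 5 the limits to inference. Section 6 concludes. Lemmas and proofs are in the appendices.

The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. Positive constants $c,C$ may change from line to line and never depend on $T$ or on the dimensions. All dimensions may vary with $T$. A limit holds *uniformly* if it holds along every sequence of admissible processes and hypotheses. "With probability tending to one" is abbreviated w.p.a.1.

## 2. Generating process and efficiency benchmark

### 2.1. Data Generating Process

The observations $y_t\in\mathbb R^r$ and $z_t\in\mathbb R^s$, $t=1,\dots,T$, satisfy
$$
y_t=\mu_0+\mu_1t+Az_t+u_{0t},\qquad \Delta z_t=u_{1t},\qquad z_0=0. \tag{2.1}
$$
The parameters $\mu_0$, $\mu_1$ and $A$ are unrestricted. In the notation of FGP, $z_t$ collects the combinations of the variables used for identification, and $A=\psi_*=-\beta_*'$ holds the free coefficients of the loading and cointegrating matrices. The number $s$ and this normalization are taken as given.

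The decay of the dynamics is measured by one of two weights:
$$
\text{(P)}\quad \omega(h)=(1+h)^\nu,\ \ \nu>0;\qquad\qquad \text{(G)}\quad \omega(h)=\rho^h,\ \ \rho>1 .
$$
The frontier $K_T$ and the rate $\delta_T$ are those in the table above.

**Assumption 2.1 (Short-run dynamics).** For a fixed $B\ge2$, $u_t:=(u_{0t}',u_{1t}')'=\sum_{h\ge0}Q_h\varepsilon_{t-h}$, where

(i) all coordinates of all $\varepsilon_t$ are independent, with mean 0, variance 1 and sub-Gaussian norm at most $B$;

(ii) $\sum_h\omega(h)\|Q_h\|\le B$;

(iii) $f(\lambda):=Q(\lambda)Q(\lambda)^*\ge B^{-2}I$ for all $\lambda$, where $Q(\lambda):=\sum_hQ_he^{-\mathrm ih\lambda}$.

Conditions (ii) and (iii) under (G) are the dimension-free version of the conditions that FGP place on the transfer function. Condition (i) is stronger than theirs.

**Remark 2.2 (Dimensional coherence).** If $R'R=I$, then $(R'y_t,z_t)$ satisfies Assumption 2.1 with the same $B$. This is why $r$ plays no role below, and may exceed $T$. The test statistics are also invariant to nonsingular linear transformations of $z_t$. Hence they need Assumption 2.1 only after some such transformation, which allows strongly correlated trends.

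### 2.2. Efficiency benchmark

Partition $f$ conformably with $u_t$, and let
$$
H:=f_{01}f_{11}^{-1},\qquad e_t:=u_{0t}-H(L)u_{1t},\qquad f_e:=f_{00}-f_{01}f_{11}^{-1}f_{10},\qquad \Omega:=f_e(0).
$$
The process $e_t$ is uncorrelated with $u_{1t}$ at all leads and lags. For unit vectors $a$ and $b$, the parameter of interest and its benchmark variance are
$$
\theta:=a'Ab,\qquad V:=a'\Omega a\cdot b'(\tilde Z'\tilde Z)^{-1}b ,
$$
where $\tilde Z$ is the $T\times s$ matrix of demeaned and detrended $z_t$. For fixed $s$, $T^2V$ converges weakly to the conditional variance of the mixed-Gaussian limit of maximum likelihood. In general $V$ is of exact order $s/T^2$, see Lemma A.3.

**Definition 2.3 (Efficiency).** An estimator $\tilde\theta$ is efficient over a class of processes if $(\tilde\theta-\theta)/V^{1/2}\Rightarrow N(0,1)$ uniformly over that class.

## 3. Definition of the estimators

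Let $\lambda_k:=2\pi k/T$. For $N<T/2$, let $P_N$ be the orthogonal projection of $\mathbb R^T$ on the span $\mathcal B_N$ of $\cos(t\lambda_k)$ and $\sin(t\lambda_k)$, $k=1,\dots,N$. Its dimension is $K:=2N$. Let $L_c$ be the cyclic lag on $\mathbb R^T$ and let $\mathbf t:=(1,\dots,T)'$. The matrices $y$, $Z$, $\Delta Z$ and $e$ have one row for each date.

**Definition 3.1 (Low-frequency regression with leads and lags).** Regress $P_Ny$ on
$$
\mathcal X:=(P_N\mathbf t,\ P_NZ,\ X),\qquad X:=(P_NL_c^j\Delta Z)_{|j|\le q}.
$$
Let $\hat A$ be the coefficient of $P_NZ$ and let $\hat\theta:=a'\hat Ab$. Let $w\in\mathcal B_N$ be the vector of least squares weights, so that $\hat Ab=y'w$. Let $\hat\Omega$ be the matrix of residual sums of squares divided by
$$
d:=K-(2q+2)s-1 .
$$
For an $r\times l$ matrix $R$ of full column rank, the statistic for $H_0:R'Ab=\theta_0$ is
$$
F:=\frac{d-l+1}{d\,l}\cdot\frac{(R'\hat Ab-\theta_0)'(R'\hat\Omega R)^{-1}(R'\hat Ab-\theta_0)}{|w|^2}.
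$$

Efficiency is obtained with either of two tunings.

**(T1)** Under (P), $q$ is fixed with $2q+1\ge\nu$, $K/s\to\infty$ and $K/K_T\to0$. If the innovations are not Gaussian, also $K\le s\log T$.

**(T2)** Under (G), with Gaussian innovations and $s/K_T\to0$, take $N=\lfloor(T-1)/2\rfloor$ and $q=\lceil c_0\log T\rceil$, where $c_0$ is a large constant depending on $B$ and $\rho$. Here $\hat\Omega$ is taken from a second regression with $q=0$, $K/s\to\infty$ and $K/T\to0$.

Tuning (T1) is available whenever $s/K_T\to0$.

## 4. Inference on the attractor space

### 4.1. Tests

Define
$$
\epsilon_T^2:=K(K/T)^{2\nu}+KT^{-1}\log T .
$$

**Theorem 4.1 (Validity in any dimension).** *Let Assumption 2.1 hold under (P) with Gaussian innovations, and fix $q$ with $2q+1\ge\nu$. If $d\ge2l$ and $l\epsilon_T^2\to0$, then under $H_0$, uniformly,*
$$
\sup_x\big|\mathbb P(F\le x)-\mathbb P(F_{l,\,d-l+1}\le x)\big|\to0 .
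$$
*If $u_t$ is Gaussian white noise, the law is exact for all $d\ge l$.*

For fixed $l$, the rate condition is $K/K_T\to0$. The number of trends enters only through $d\ge2l$, and $d$ may stay bounded. Unlike the Wald statistic of FGP, $F$ accounts for the regressors both in the degrees of freedom and in the variance factor $|w|^2$.

### 4.2. Efficiency

**Theorem 4.2 (Efficiency below the frontier).** *Let Assumption 2.1 hold with tuning (T1) or (T2). Then, uniformly,*
$$
\frac{\hat\theta-\theta}{V^{1/2}}\Rightarrow N(0,1),\qquad \frac{a'\hat\Omega a\,|w|^2}{V}\overset p\to1 .
$$

Hence the usual confidence interval has correct coverage and efficient length. A process satisfying (G) satisfies (P) for every $\nu$, with a larger $B$. So (T1) also covers non-Gaussian processes under (G) when $s\le T^{1-c}$.

### 4.3. Near unit roots

Replace the equation for $z_t$ in (2.1) by
$$
\Delta z_t=T^{-1}\Pi z_{t-1}+u_{1t},\qquad\|\Pi\|\le B, \tag{4.1}
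$$
where $\Pi$ is an unknown $s\times s$ matrix. For fixed $s$, Elliott (1998) showed that efficient tests have size distortions under (4.1) that do not vanish with $T$. Müller and Watson (2013) studied the cost of robustness to such departures.

**Theorem 4.3 (Robustness with many trends).** *If $s\to\infty$, the asymptotic conclusions of Theorems 4.1 and 4.2 hold under (4.1), uniformly in $\Pi$.*

The procedures need no modification. The bias caused by $\Pi$ remains of order $1/T$, while the efficient standard error grows to order $\sqrt s/T$.

## 5. Limits to inference

Let $\mathcal P^{\rm rw}$ be the class of Gaussian processes satisfying Assumption 2.1 for which $\mu_1=0$ and $u_{1t}$ depends on $\varepsilon_t$ only. In this class $z_t$ is a random walk with unknown covariance. The error $u_{0t}$ may depend on all its past increments.

**Theorem 5.1 (Impossibility).** *Let $s\le T/8$ and $\liminf s/K_T>0$. There is $c>0$ such that, for large $T$, every estimator $\tilde\theta$ satisfies:*

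*(i) $\mathbb P(|\tilde\theta-\theta|\le V^{1/2})\le\mathbb P(|N(0,1)|\le1)-c$ for some Gaussian process satisfying Assumption 2.1;*

*(ii) $\sup_{\mathcal P^{\rm rw}}\mathbb P(|\tilde\theta-\theta|\ge c\,\delta_T)\ge1/4$.*

The ratio of $\delta_T$ to $\sqrt s/T$ is a positive power of $s/K_T$. Thus a constant factor is lost when $s\asymp K_T$, and the rate itself is lost when $s/K_T\to\infty$. Theorems 4.2 and 5.1(i) give the main result.

**Corollary 5.2 (The frontier).** *Let $s\le T/8$. Consider all processes satisfying Assumption 2.1 under (P), or all Gaussian ones under (G). An efficient estimator over the class exists if and only if $s/K_T\to0$.*

The bound in Theorem 5.1(ii) is attained by the following estimator. Let $n:=\lfloor T/3\rfloor$.

- From the first $n$ observations, compute $\hat A$ as in Definition 3.1, with $q=0$ and $K$ a large fixed multiple of $s$.
- From the next $n$, compute $\hat\gamma:=(n-s-1)(\sum_t\Delta z_t\Delta z_t')^{-1}b$.
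- From the last $n$, compute
$$
\check\theta:=a'\hat Ab+\sum_t\varphi_t\,a'(\Delta y_t-\hat A\Delta z_t)\sum_h\kappa(h/m)\,\hat\gamma'\Delta z_{t-h}.
$$

Here $\kappa(x):=\min\{1,(2-|x|)_+\}$, and the $\varphi_t$ are triangular weights with sum one on the middle half of the last block. The bandwidth is $m:=\lceil(T^3/s^2)^{1/(2\nu+3)}\rceil$ under (P) and $m:=\lceil\log T/\log\rho\rceil$ under (G).

**Theorem 5.3 (Minimax rate above the frontier).** *There is $c>0$ such that, if $K_T\le s\le cT$, then $\check\theta-\theta=O_p(\delta_T)$ uniformly over $\mathcal P^{\rm rw}$. Hence $\delta_T$ is the minimax rate over this class.*

With $s$ proportional to $T$, the rate is $T^{-(1+\nu)/(2\nu+3)}$ under (P) and $\sqrt{\log T/T}$ under (G).

## 6. Conclusions

Efficient semiparametric inference on cointegrating vectors extends far beyond fixed dimension, and it ends at a frontier set by the smoothness of the short-run dynamics. Below the frontier, one regression gives efficient estimates and valid tests. With many trends, it does so without exact unit roots.

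Three questions remain open. Under (G), the range between $T^{1-c}$ and $T/\log T$ is settled only for Gaussian innovations. Above the frontier, the minimax rate is determined over $\mathcal P^{\rm rw}$ but not when $\Delta z_t$ is serially correlated. Finally, the effect of estimating $s$ and the normalization is not studied.

## Appendix A. Lemmas

By Remark 2.2, $y$ is replaced by $R'y$ with $R'R=I$, or by $a'y$, so that it has $l$ columns. Fourier coefficients are $\hat x_k:=T^{-1/2}\sum_tx_te^{-\mathrm it\lambda_k}$. When convenient, $\mathcal B_N$ is identified with $\mathbb R^K$.

The lemmas are proved under (4.1), which includes $\Pi=0$. They use the bound
$$
cI\le\operatorname{Var}(\operatorname{vec}\Delta Z)\le CI. \tag{A.1}
$$
To see it, note that the stacked increments equal $(I-\mathcal V)^{-1}$ times the stacked $u_{1t}$. Here $\mathcal V$ is lagged cumulation multiplied by $\Pi/T$, and $\|\mathcal V^j\|\le B^j/j!$.

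**Lemma A.1 (Approximation of the short-run dynamics).** *One has $P_Ny=\mathcal X\Theta+P_Ne+\eta$, where the coefficient of $P_NZ$ is $A-T^{-1}A_1\Pi$ with $\|A_1\|\le C$. Moreover:*

*(i) Under (P), with fixed $q$ and $2q+1\ge\nu$, each column of $\eta$ has mean square at most $C\epsilon_T^2$.*

*(ii) Under (T2), each Fourier coefficient of each column of $\eta$ has mean square at most $C/T$.*

*(iii) With Gaussian innovations, $P_Ne=G\Omega^{1/2}+G_1+\eta_1$, and all three terms are independent of $Z$. The $K\times l$ matrix $G$ has i.i.d. $N(0,1)$ entries, and $G_1$ is Gaussian with covariance at most $C(K/T)^{2\min(\nu,1)}I$. The columns of $\eta_1$ have mean square at most $C\epsilon_T^2$. Under (G), these two bounds become $C(K/T)^2I$ and $CK/T$.*

*Proof.* Under (P), $f$ has Hölder norm of order $\nu$ at most $C$, in operator norm. By Assumption 2.1(iii), so do $H$ and $f_e$. Under (G), $f$ is bounded and analytic in a strip, and $f_{11}^{-1}$ is bounded in a narrower one. The Fourier coefficients of $H$ are then at most $Ce^{-c|h|}$ in norm.

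Let $F_T(\lambda)\le C\min\{T,1/(T\lambda^2)\}$ be the Fejér kernel. For a row filter $g$ and a stationary $x_t$ with spectral density at most $C$,
$$
\mathbb E\big|\widehat{(g(L)x)}_k-g(\lambda_k)\hat x_k\big|^2\le C\int F_T(\lambda-\lambda_k)\,|g(\lambda)-g(\lambda_k)|^2d\lambda. \tag{A.2}
$$
The right side is at most $C(T^{-2\nu}+T^{-1}\log T)$ if $g$ is Hölder of order $\min(\nu,1)$. It is at most $C/T$ if $g$ is Lipschitz.

For (i), let $H_q(\lambda)=\sum_{|j|\le q}H_{q,j}e^{-\mathrm ij\lambda}$ match the derivatives of $H$ at zero of order less than $\nu$. A Vandermonde system gives real and bounded $H_{q,j}$, and $\|H(\lambda)-H_q(\lambda)\|\le C|\lambda|^\nu$. For (ii), let $H_q$ be the truncated Fourier series, so that $\|H-H_q\|\le1/T$. In both cases (A.2) shows that replacing the Fourier coefficients of $H(L)u_1$ by $H_q(\lambda_k)\hat u_{1k}$ costs no more than the stated bounds.

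By (4.1),
$$
H_q(\lambda_k)\hat u_{1k}=H_q(\lambda_k)\Big(I+\frac\Pi T\Big)\widehat{\Delta z}_k-H_q(0)\frac\Pi T\hat z_k-\big(H_q(\lambda_k)-H_q(0)\big)\frac\Pi T\hat z_k .
$$
The first term lies in the span of $X$. The second gives $A_1=H_q(0)$. For the third, use (A.1) and the identity $(1-e^{-\mathrm i\lambda_k})\hat z_k=\widehat{\Delta z}_k-e^{-\mathrm i\lambda_k}z_T/\sqrt T$. They show that each of its entries has mean square at most $C/T^2$.

For (iii), write $e=f_e^{1/2}(L)\xi$, where $\xi$ is Gaussian white noise independent of $u_1$. Let $G:=P_N\xi$, and let $G_1$ have Fourier coefficients $(f_e^{1/2}(\lambda_k)-\Omega^{1/2})\hat\xi_k$. The remainder is bounded by (A.2). ∎

Let $W$ be the demeaned $\Delta Z$. Let $\iota$ be the mean-zero vector with $\hat\iota_k=e^{-\mathrm i\lambda_k}$, and put $\bar W:=(\iota,W)$. Let $S:=(1-L_c)^{-1}$, acting on mean-zero vectors.

The demeaned trend is proportional to $S\iota$, and the demeaned $Z$ differs from $SW$ by multiples of it. So $(P_N\mathbf t,P_NZ)$ can be replaced by $P_NS\bar W$ without changing $\hat A$.

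Let $\bar W_k$ be the row of Fourier coefficients of $\bar W$ at $\lambda_k$. For a set $I$ of indices in $[1,T/2]$, let $\bar W_I$ stack these rows. Let $W_{(n)}$ be the real $2n\times s$ matrix of coordinates of $P_nW$.

**Lemma A.2 (Frequency blocks).** *For a large constant $C_0$:*

*(i) $\|\bar W_I\|^2\le C(|I|+s)$, with probability at least $1-Ce^{-c(|I|+s)}$.*

*(ii) If $|I|\ge C_0s$, then $\bar W_I^*\bar W_I\ge c|I|\,I_{s+1}$, with probability at least $1-Ce^{-c|I|}$.*

*(iii) If $n\le s/C_0$, then $W_{(n)}W_{(n)}'\ge cs\,I_{2n}$, with probability at least $1-Ce^{-cs}$.*

*Proof.* The Hanson–Wright inequality (Rudelson and Vershynin 2013) states that
$$
\mathbb P(|\varepsilon'D\varepsilon-\operatorname{tr}D|>x)\le2\exp\big(-c\min\{x^2/\|D\|_F^2,\ x/\|D\|\}\big).
$$
For a unit $v\in\mathbb C^{s+1}$, $|\bar W_Iv|^2$ is a constant plus a linear and a quadratic form in $\varepsilon$. By (A.1), its mean lies in $[c|I|,C|I|]$. The quadratic part has norm at most $C$ and rank at most $2|I|$. The linear part has variance at most $C|I|$.

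A deviation of size $x$ therefore has probability at most $4\exp(-c\min\{x^2/|I|,x\})$. A union bound over a $1/4$-net with $9^{2s+2}$ points proves (i) and (ii). The same argument for $|W_{(n)}'v|^2$, $v\in\mathbb R^{2n}$, proves (iii). ∎

Let $w_0$ be the least squares weights for $Ab$ in the regression on a constant, $\mathbf t$ and $Z$. Then $V=a'\Omega a\,|w_0|^2$.

For fixed $q$, let $\Lambda:=(1-L_c)/\lambda_N$, acting on $\mathcal B_N$, and define
$$
\mathcal W:=K^{-1/2}P_N\big(\iota,\ W,\ (L_c^{-q}\Lambda^jW)_{j=1}^{2q+1}\big),\qquad X_0:=K^{-1/2}P_N(L_c^{-q}\Lambda^jW)_{j=0}^{2q}.
$$
These matrices span the columns of $\Lambda\mathcal X$ and of $X$, respectively. Let $\mathbf b$ be the unit vector with $b$ in the block of $W$ and zeros elsewhere. Least squares weights have minimal norm, so
$$
w=\lambda_NK^{-1/2}\Lambda'x,\qquad\text{where }x\text{ minimizes }|\Lambda'x|\text{ subject to }\mathcal W'x=\mathbf b. \tag{A.3}
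$$

**Lemma A.3 (Design).**

*(i) If $s\le cT$, then $T^2|w_0|^2/s$ is bounded and bounded away from zero in probability.*

*(ii) Let $q$ be fixed, $K\to\infty$ and $K\ge Cs$. Then w.p.a.1 the singular values of $\mathcal W$ and $X_0$ lie in $[c,C]$, and $|w|^2\le CK/T^2$ for all unit $b$.*

*(iii) Under (T1) or (T2), there is $N_1=o(N)$ with the following properties. Uniformly over unit vectors $x\in\operatorname{col}(S\bar W)$ and $\tilde x\in\operatorname{col}X$,*
$$
|x-P_{N_1}x|\overset p\to0,\qquad|P_{N_1}\tilde x|\overset p\to0 .
$$
*Moreover, $|w|/|w_0|\overset p\to1$ and $|w-P_{N_1}w|=o_p(|w|)$.*

*Proof.* At frequency $k$, $S$ multiplies by a number of modulus of order $T/k$. Apply Lemma A.2(i) to dyadic blocks, and Lemma A.2(ii) to the first $n$ frequencies. With probability at least $1-Ce^{-cn}$,
$$
\|(I-P_n)S\bar W\|^2\le CT^2\frac{n+s}{n^2},\qquad\text{and}\qquad\sigma_{\min}(S\bar W)^2\ge c\frac{T^2}n\ \text{ if }n\ge C_0s. \tag{A.4}
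$$

(i) The upper bound follows from the second inequality. For the lower bound, note that $b'\gamma\le|w_0||SW\gamma|$ for every $\gamma$. If $s$ is bounded, take $\gamma=b$.

If $s\to\infty$, let $n=\lfloor\tau s\rfloor$ with $\tau$ small, and let $\gamma$ be the projection of $b$ on $\ker W_{(n)}$. By Lemma A.2(iii), w.p.a.1,
$$
|b-\gamma|^2\le C|W_{(n)}b|^2/s\le C\tau\le1/2 .
$$
Hence $b'\gamma\ge1/2$, while $|SW\gamma|^2\le CT^2/s$ by (A.4).

(ii) Consider $v(\lambda)=\sum_{h=-q}^{q+1}v_he^{-\mathrm ih\lambda}$ with $v_h\in\mathbb R^{s+1}$. Let $J:=[0,\lambda_N]$ for fixed $q$, and $J:=[0,\pi]$ under (T2). Then
$$
\int_J|v'|^2\le m^2\int_J|v|^2, \tag{A.5}
$$
with $m=C/\lambda_N$ and $m=q+1$, respectively. The second case is Parseval's identity.

For the first case, use the basis formed by $1$ and $e^{\mathrm iq\lambda}((1-e^{-\mathrm i\lambda})/\lambda_N)^j$, $1\le j\le2q+1$. As functions of $\lambda/\lambda_N\in[0,1]$, its elements depend continuously in $C^1$ on $\lambda_N\in[0,\pi]$. They remain linearly independent at $\lambda_N=0$. Compactness gives (A.5). It also shows that $\int_J|v|^2$ is of order $\lambda_N$ times the squared norm of the coefficients in this basis.

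Let $I\subset J$ be an interval of length $\ell$ on which $cT\ell\le\bar W_I^*\bar W_I\le CT\ell$. Let $\bar v$ be the mean of $v$ on $I$. Then $v(\lambda_k)-\bar v=\int_I\chi_kv'$ with $|\chi_k|\le1$, so that
$$
\sum_{\lambda_k\in I}|\bar W_k(v(\lambda_k)-\bar v)|^2\le\ell\int_I|\bar W_Iv'(\lambda)|^2d\lambda\le CT\ell^2\int_I|v'|^2 .
$$
Together with Poincaré's inequality, this gives
$$
cT\!\int_I|v|^2-CT\ell^2\!\int_I|v'|^2\ \le\ \sum_{\lambda_k\in I}|\bar W_kv(\lambda_k)|^2\ \le\ CT\!\int_I\big(|v|^2+\ell^2|v'|^2\big). \tag{A.6}
$$

Divide $J$ into equal intervals of length about $\tau/m$, with $\tau$ small. There are $O(q+1)$ of them, and each contains at least $C_0s$ frequencies. By Lemma A.2, (A.6) holds on all of them w.p.a.1. Summing and using (A.5),
$$
\sum_{k\le N}|\bar W_kv(\lambda_k)|^2\asymp T\int_J|v|^2\qquad\text{for all }v. \tag{A.7}
$$
This proves the claim for $\mathcal W$. The same argument, with the basis that defines $X_0$, proves it for $X_0$. The bound on $|w|$ follows from (A.3).

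(iii) Choose $n\to\infty$ and $N_1$ such that $C_0s\le n\ll N_1\ll T/m$. By (A.4), $|x-P_{N_1}x|^2\le Cn/N_1$.

Next, (A.5) implies $\sup_J|v|^2\le Cm\int_J|v|^2$. Apply (A.6) to $[0,\lambda_{N_1}]$ and compare with (A.7). This gives $|P_{N_1}\tilde x|^2\le CN_1m/T$.

Consequently, applying $P_N$ and partialling out $X$ changes the Gram matrix of $S\bar W$ by a factor $1+o_p(1)$ in the positive semidefinite order. So $|w|/|w_0|\overset p\to1$. Finally, $w$ satisfies the constraints under which $w_0$ has minimal norm, so $|w-w_0|^2=|w|^2-|w_0|^2$. Since $w_0\in\operatorname{col}(S\bar W)$, the last claim follows. ∎

## Appendix B. Proofs

Write $\bar w:=w/|w|$. By invariance, $\Omega$ is normalized to the identity in the first three proofs.

### Proof of Theorem 4.1

First, $\mathcal X$ has full column rank almost surely. Since $P_NW$ has a density, it suffices to exhibit one value for which this holds. Give each column of $W$ its own $q+1$ frequencies, and leave one further frequency for $\iota$. A trigonometric polynomial with $2q+2$ coefficients that vanishes at the $2q+2$ points $\pm\lambda_k$ is zero, which gives full rank.

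Let $M$ be the residual projection in $\mathcal B_N$. By Lemma A.1 the regression error is $G+D$, where $D:=G_1+\eta_1+\eta$. The statistic is $F=\frac{d-l+1}{dl}\mathcal T^2$, with
$$
\mathcal T=\sqrt d\,\sup_{x\ne0}\frac{|\bar w'(G+D)x|}{|M(G+D)x|}.
$$
Let $\mathcal T_0$ be the same quantity with $D=0$. Given $Z$, $\mathcal T_0^2$ is Hotelling's statistic, distributed as $d\chi_l^2/\chi^2_{d-l+1}$ with independent numerator and denominator. This gives the $F$ law. For white noise $D=0$, which proves exactness.

In general, Lemma A.1 and the independence of $G_1$ and $Z$ give
$$
|D'\bar w|=O_p(\sqrt l\,\epsilon_T),\qquad\|MD\|=O_p(\sqrt d\,\epsilon_T).
$$
Because $d\ge2l$, one has $\sigma_{\min}(MG)^{-1}=O_p(d^{-1/2})$ and $\mathcal T_0=O_p(\sqrt l)$. Therefore
$$
\mathcal T=\mathcal T_0(1+O_p(\epsilon_T))+O_p(\sqrt l\,\epsilon_T)=\mathcal T_0+o_p(1).
$$
The density of $\chi_l$ is at most one. Conditioning on the denominator shows that the same holds for $\mathcal T_0$. The result follows. ∎

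### Proof of Theorem 4.2

One has $\hat\theta-\theta=w'(e+\eta)$, and $|w|^2/V\overset p\to1$ by Lemma A.3(iii). It remains to prove that $\bar w'\eta\overset p\to0$, $\hat\Omega\overset p\to1$ and $\bar w'e\Rightarrow N(0,1)$.

*Step 1: the approximation error.* Under (T1), $|\eta|=O_p(\epsilon_T)=o_p(1)$. Under (T2), $|\eta|=O_p(1)$ and $|P_{N_1}\eta|=o_p(1)$, so Lemma A.3(iii) gives $\bar w'\eta=o_p(1)$.

*Step 2: Gaussian innovations.* Here $\bar w$ is independent of $e$, so $(\bar w-P_{N_1}\bar w)'e=o_p(1)$. Lemma A.1(iii), applied to $\mathcal B_{N_1}$, then gives $\bar w'e\Rightarrow N(0,1)$. In the regression that defines $\hat\Omega$, one has $|D|^2=o_p(K)$ and $d/K\to1$. Hence $\hat\Omega\overset p\to1$.

The remaining steps treat (T1) with general innovations. From now on, $e$ stands for $P_Ne$. Lemma A.1(iii) implies $\|\operatorname{Var}(e)-I_K\|\to0$, because this is a statement about second moments only.

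*Step 3: the variance estimator.* The Hanson–Wright inequality gives $|e|^2/K\overset p\to1$. By Lemma A.3(iii), the spans of $P_NS\bar W$ and $X$ are asymptotically orthogonal. The projection of $e$ on the first has norm at most $|P_{N_1}e|+o_p(|e|)=o_p(\sqrt K)$.

The projection on the second has norm at most $C|X_0'e|$. Each entry of $X_0'e$ is a quadratic form in $\varepsilon$ with mean zero and bounded variance. So this norm is $O_p(\sqrt s)$. Hence $\hat\Omega\overset p\to1$.

*Step 4: a linear representation.* Write $\lesssim$ for inequalities that hold up to a power of $\log T$. By (A.3), $x$ is the first block of $\mathcal A^{-1}\mathbf b_0$, where
$$
\mathcal A:=\begin{pmatrix}\Lambda\Lambda'&\mathcal W\\ \mathcal W'&0\end{pmatrix},\qquad\mathbf b_0:=\begin{pmatrix}0\\ \mathbf b\end{pmatrix}.
$$
The matrix $\mathcal A$ is symmetric and affine in $\varepsilon$. The claim is that, w.p.a.1,
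$$
\|\mathcal A\|\le C,\qquad\|\mathcal A^{-1}\|\lesssim1,\qquad|\Lambda'x|\gtrsim1. \tag{B.1}
$$
The first bound follows from Lemma A.3(ii). The third follows from Lemma A.3(i), $|w|\ge|w_0|$ and $K\le s\log T$.

For the second, one first shows that $|\Lambda'v|\gtrsim|v|$ on $\ker\mathcal W'$. If $s\le\log T$, this holds because $\sigma_{\min}(\Lambda)\ge c/K$. Otherwise, write $v=v_1+v_2$, where $v_1$ contains the first $\lfloor s/C_0\rfloor$ frequencies. Since $W'v=0$, Lemma A.2 gives
$$
c\sqrt s\,|v_1|\le|W'v_1|=|W'v_2|\le C\sqrt K|v_2|,
$$
while $|\Lambda'v|\ge c(s/K)|v_2|$.

The saddle-point argument of Brezzi (1974) now applies. Let $\mathcal A(v',\pi')'=(g_1',g_2')'$, and split $v=v_0+v_\perp$ with $v_0\in\ker\mathcal W'$ and $v_\perp\in\operatorname{col}\mathcal W$. The second block of equations gives $|v_\perp|\le C|g_2|$. Multiplying the first block by $v_0'$ gives $|v_0|\lesssim|g_1|+|g_2|$. The first block then bounds $\pi$. This proves (B.1).

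*Step 5: smoothing.* Choose a smooth, compactly supported $g$ that equals $1/\lambda$ on the spectral range allowed by (B.1). It can be written $g(\lambda)=\int\hat g(\tau)e^{\mathrm i\tau\lambda}d\tau$ with $\int(1+|\tau|)^3|\hat g(\tau)|d\tau\lesssim1$.

Choose also a smooth map $\chi$ with $|\chi|\le1$ and first two derivatives $\lesssim1$, such that $\chi(v)=v/|v|$ above the lower bound in (B.1). Let $\tilde w$ be $\chi$ evaluated at $\Lambda'$ times the first block of $g(\mathcal A)\mathbf b_0$. Then $\tilde w$ is smooth in $\varepsilon$, and $\tilde w=\bar w$ w.p.a.1. Put $U:=\tilde w'e$.

Index the scalar innovations by $\alpha$, and write $e=\sum\varepsilon_\alpha e_\alpha$ and $\mathcal A=\mathcal A_0+\sum\varepsilon_\alpha\mathcal A_\alpha$. The coefficients satisfy
$$
|e_\alpha|\lesssim\sqrt{K/T},\qquad\|\mathcal A_\alpha\|\lesssim T^{-1/2},\qquad\sum_\alpha e_\alpha\otimes\mathcal A_\alpha=0, \tag{B.2}
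$$
$$
\sum_\alpha|v'e_\alpha|^2\le C|v|^2,\qquad\sum_\alpha|v'\mathcal A_\alpha\tilde v|^2\le C|v|^2|\tilde v|^2/K. \tag{B.3}
$$
The first two bounds hold because a sum of $T$ consecutive Fourier terms of a bounded transfer function is $O(\log T)$. The identity expresses that $e$ and $u_1$ are uncorrelated. The bounds (B.3) are variance bounds. Summing them over bases gives $\sum|e_\alpha|^2\le CK$, $\sum|\mathcal A_\alpha v|^2\le C|v|^2$ and $\sum\|\mathcal A_\alpha\|_F^2\le CK$.

Let $\partial_\alpha$ denote differentiation in $\varepsilon_\alpha$. Duhamel's formula reads
$$
\partial_\alpha e^{\mathrm i\tau\mathcal A}=\mathrm i\int_0^\tau e^{\mathrm i(\tau-\tau')\mathcal A}\mathcal A_\alpha e^{\mathrm i\tau'\mathcal A}d\tau' .
$$
With (B.3) and Minkowski's inequality it gives
$$
\sum_\alpha(\partial_\alpha U)^2=\sum_\alpha(e_\alpha'\tilde w+e'\partial_\alpha\tilde w)^2\lesssim Y:=1+|e|^2/K .
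$$
Next define
$$
\beta_\alpha:=\int(1+|\tau|)^2|\hat g(\tau)|\int_{-|\tau|}^{|\tau|}|\mathcal A_\alpha e^{\mathrm i\tau'\mathcal A}\mathbf b_0|\,d\tau'\,d\tau .
$$
Then $\sum\beta_\alpha^2\lesssim1$ and $\beta_\alpha\lesssim T^{-1/2}$.

Suppose that $\varepsilon_\alpha$ alone is moved by $h$, with $|h|\le\log T$. By Duhamel's formula, $|\mathcal A_\alpha e^{\mathrm i\tau'\mathcal A}\mathbf b_0|$ increases by at most $|h|\|\mathcal A_\alpha\|$ times the integral of its original values between $0$ and $\tau'$. Hence, along the whole move,
$$
|\partial_\alpha\tilde w|\lesssim\beta_\alpha,\qquad|\partial_\alpha^2\tilde w|\lesssim T^{-1/2}\beta_\alpha,\qquad|\partial_\alpha^2U|\lesssim(YK/T)^{1/2}\beta_\alpha, \tag{B.4}
$$
where $\beta_\alpha$ and $Y$ are evaluated at the original point. It follows that the suprema of $|e_\alpha'\tilde w|$ along these moves have sum of squares $\lesssim1$. Those of $|\partial_\alpha U|$ have sum of squares $\lesssim Y$.

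*Step 6: cumulant expansion.* For $u$ in a compact set, let $f_\alpha:=(e_\alpha'\tilde w)e^{\mathrm iuU}$. Then $\mathbb E[Ue^{\mathrm iuU}]=\sum_\alpha\mathbb E[\varepsilon_\alpha f_\alpha]$. Taylor's formula gives
$$
\big|\mathbb E[\varepsilon_\alpha f_\alpha]-\mathbb E[\partial_\alpha f_\alpha]\big|\le\mathbb E\big[(|\varepsilon_\alpha|+|\varepsilon_\alpha|^3)\sup|\partial_\alpha^2f_\alpha|\big],
$$
with the supremum taken as the coordinate $\alpha$ runs from $0$ to $\varepsilon_\alpha$. Moreover,
$$
|\partial_\alpha^2f_\alpha|\le C\Big(|e_\alpha||\partial_\alpha^2\tilde w|+|e_\alpha||\partial_\alpha\tilde w||\partial_\alpha U|+|e_\alpha|(\partial_\alpha U)^2+|e_\alpha'\tilde w||\partial_\alpha^2U|\Big).
$$
Sum first over the $\alpha$ with $|\varepsilon_\alpha|\le\log T$. By (B.2)–(B.4) and the Cauchy–Schwarz inequality, each of the four terms contributes $\lesssim Y\sqrt{K/T}$. This has vanishing expectation, since $K\le K_T$.

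For the other $\alpha$, use the crude bound
$$
|\partial_\alpha^2f_\alpha|\le T^C(1+|e|+|\varepsilon_\alpha|)^2\big(|e_\alpha|^2+\|\mathcal A_\alpha\|^2\big).
$$
Their contribution vanishes because $\mathbb P(|\varepsilon_\alpha|>\log T)\le2e^{-c\log^2T}$.

In $\sum_\alpha\partial_\alpha f_\alpha$, every term containing $\partial_\alpha\tilde w$ is bilinear in $(e_\alpha,\mathcal A_\alpha)$. These terms sum to zero by (B.2). What remains is
$$
\mathrm iu\,\big(\tilde w'\operatorname{Var}(e)\tilde w\big)\,e^{\mathrm iuU},
$$
and the quadratic form is bounded and tends to one in probability. Thus $\phi(u):=\mathbb Ee^{\mathrm iuU}$ satisfies $\phi'(u)=-u\phi(u)+o(1)$ uniformly on compact sets. So $U\Rightarrow N(0,1)$. ∎

### Proof of Theorem 4.3

The lemmas hold under (4.1). So do (B.2) and (B.3), for two reasons. First, $\Delta Z$ is still linear in $u_1$ and satisfies (A.1). Second, the term $T^{-1}\Pi z_{t-1}$ adds only $O(T^{-1/2})$ to the derivative of each Fourier coefficient, because $|\partial_\alpha z_t|\le C$.

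The two preceding proofs therefore apply with $A$ replaced by $A-T^{-1}A_1\Pi$. By Lemma A.3(i),
$$
\frac{|T^{-1}A_1\Pi b|}{|w|}\le\frac C{T|w_0|}=O_p(s^{-1/2}).
$$
The shift is negligible both in $\mathcal T$ and in $(\hat\theta-\theta)/V^{1/2}$. ∎

### Proof of Theorem 5.1

By rotation, take $r=1$ and let $b$ be the first unit vector. Any further equations are filled with independent noise. Let $u_{1t}$ be i.i.d. $N(0,I_s)$, and let $e_t$ be i.i.d. $N(0,1)$ and independent of it.

Extend $z_t$ to $t<0$ through its increments, and give the whole path to the statistician. For an integer $m$, put
$$
\bar z_t:=\frac1m\sum_{j=0}^{m-1}z_{1,t-j},\qquad x_t:=z_{1t}-\bar z_t=\sum_{h=0}^{m-1}\Big(1-\frac{h+1}m\Big)\Delta z_{1,t-h}.
$$
The errors $u_{0t}=\pm\delta x_t+e_t$ satisfy Assumption 2.1, with $\Omega=1$, provided that
$$
\delta\,m\,\omega(m)\le1/2. \tag{B.5}
$$

*Step 1: the other trends absorb low frequencies.* Let $Z_-$ contain the trends $2,\dots,s$. Let $M$ be the residual projection for $Z_-$, with or without a constant and trend. Let $S_T$ be the $T\times T$ cumulation matrix, whose singular values satisfy $\sigma_j\asymp T/j$.

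If $v$ is fixed, with coordinates $v_j$ in the basis of right singular vectors, then
$$
\mathbb E|MS_Tv|^2\le C\sum_j\min(\sigma_j,T/s)^2v_j^2. \tag{B.6}
$$
Indeed, in the singular bases $Z_-=\operatorname{diag}(\sigma_j)G$, with $G$ standard Gaussian. Let $n=\lfloor s/2\rfloor$, and let $\gamma$ be the shortest solution of the first $n$ equations of $G\gamma=v$. The inverse Wishart mean gives $\mathbb E|\gamma|^2=\sum_{j\le n}v_j^2/(s-n-2)$. The other rows of $G$ are independent of $\gamma$. So the expected squared residual is $\sum_{j>n}\sigma_j^2(v_j^2+\mathbb E|\gamma|^2)$, which proves (B.6).

Write $z_1=S_T\xi$ and $\bar z=S_T\Phi\xi+\pi$. Here $\xi$ is standard Gaussian, $\Phi$ is the triangular averaging matrix, and $\pi$ collects presample terms. One has $\|\Phi\|\le1$, $\|\Phi\|_F^2\le T/m$ and $\mathbb E|\pi|^2\le m^2$. By (B.6),
$$
\mathbb E\|MS_T\|_F^2\le CT^2/s,\qquad\mathbb E|M\bar z|^2\le CT^3/(s^2m)+2m^2. \tag{B.7}
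$$

*Step 2: proof of (ii).* Under (P), take $m=\lceil(T^3/s^2)^{1/(2\nu+3)}\rceil$. Under (G), take $m=\lfloor\log T/(4\log\rho)\rfloor$. Let $\delta:=\tau s\sqrt m/T^{3/2}$, which is of order $\tau\delta_T$. Condition (B.5) holds for small $\tau$ and large $T$.

Compare two hypotheses in $\mathcal P^{\rm rw}$:

- $\theta=0$ and $u_0=e$;
- $\theta=\delta$ and $u_0=e-\delta x$.

The conditional means of $y$ differ by $\delta\bar z$. Under both hypotheses, give the coefficients of $Z_-$ the same centered Gaussian prior, and let its variance diverge for fixed $T$. The Kullback–Leibler divergence decreases to $\frac12\delta^2\,\mathbb E|M\bar z|^2$, which is at most $C\tau^2$ by (B.7).

For small $\tau$, Pinsker's inequality bounds the total variation distance by $1/2$. Le Cam's two-point bound then gives (ii).

*Step 3: a strict loss of information.* Now let $M$ remove also the constant and trend, so that $V=|Mz_1|^{-2}$. Take $m:=\max(8,\lceil\tau_0T/s\rceil)$ and $\delta:=\tau\sqrt s/T$. Since $\liminf s/K_T>0$, a small $\tau_0$ gives $\omega(m)\le C\sqrt s$ in both cases. Then (B.5) holds for small $\tau$.

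At most $2T/m$ eigenvalues of $\Phi\Phi'$ exceed $1/2$. So $I-\Phi\Phi'\ge\frac12P$ for a projection $P$ of corank at most $2T/m$. The matrix $S_T-MS_TP$ has rank at most $n:=s+1+\lfloor2T/m\rfloor\le T/2$. By the Eckart–Young theorem,
$$
\|MS_T\|_F^2-\|MS_T\Phi\|_F^2\ge\tfrac12\|MS_TP\|_F^2\ge\tfrac12\sum_{j>n}\sigma_j^2\ge cT^2/s .
$$

Condition on $Z_-$, within the event $\|MS_T\|_F^2\le CT^2/s$. By (B.7) this event has probability at least $1/2$. On it, the Gaussian quadratic form $|MS_T\xi|^2-|MS_T\Phi\xi|^2$ has mean at least $cT^2/s$ and second moment at most $C(T^2/s)^2$. Also $|\pi|=o_p(T/\sqrt s)$. The Paley–Zygmund and Markov inequalities then show that, with probability at least $c$,
$$
|M\bar z|\le(1-c)|Mz_1|,\qquad c\le\delta|Mz_1|\le C. \tag{B.8}
$$

*Step 4: proof of (i).* Let $u_0=\varsigma\delta x+e$, where $\varsigma$ is a uniform random sign. Give $(\mu_0,\mu_1,A)$ a Gaussian prior whose variance diverges for fixed $T$. In the limit, the posterior of $\theta$ is a mixture of the two laws
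$$
N\big(w_0'y\mp\delta w_0'x,\ V\big),\qquad w_0=Mz_1/|Mz_1|^2 .
$$
On the event (B.8), $w_0'x\ge1-|M\bar z|/|Mz_1|\ge c$. So the two means are at least $cV^{1/2}$ apart.

Let $M_Z$ be the residual projection for all the regressors $(1,\mathbf t,Z)$. The posterior log-odds of $\varsigma$ equal $2\delta x'M_Zy$. On (B.8), $\delta|M_Zx|=\delta|M_Z\bar z|\le\delta|M\bar z|\le C$. Hence, with probability at least $c$, the means are separated and both mixture weights exceed $c$.

In that case, every interval of half-length $V^{1/2}$ has posterior mass at most $\mathbb P(|N(0,1)|\le1)-c$. In all other cases its mass is at most $\mathbb P(|N(0,1)|\le1)$. Averaging over the prior proves (i). ∎

### Proof of Corollary 5.2

If $s/K_T\to0$, apply Theorem 4.2. Otherwise $s/K_T$ is bounded away from zero along a subsequence. On that subsequence, Theorem 5.1(i) contradicts Definition 2.3. ∎

### Proof of Theorem 5.3

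Take $r=1$. Let $\Sigma:=\operatorname{Var}(\Delta z_t)$ and $\zeta_t:=\hat\gamma'\Delta z_t$. The choice of $m$ gives $m=o(T)$, $m\ge cT/s$ and
$$
\frac sT\sqrt{\frac mT}+\frac1{\sqrt{mT}}+\frac1{m\,\omega(m)}\le C\delta_T. \tag{B.9}
$$

By Lemma A.3(ii), $|\hat A-A|\le C\sqrt K\,|P_Nu_0|/T=O_p(s/T)$. The vector $\hat\gamma$ is independent of $\hat A$. The first two moments of the inverse Wishart law give
$$
\mathbb E\,\Sigma\hat\gamma=b,\qquad\mathbb E|\hat\gamma|^2\le C,\qquad\operatorname{Var}(v'\Sigma\hat\gamma)\le C|v|^2/T .
$$
Hence $(\hat A-A)(b-\Sigma\hat\gamma)=O_p(s/T^{3/2})=O_p(\delta_T)$.

Substituting $\Delta y_t=A\Delta z_t+\Delta u_{0t}$ gives $\check\theta-\theta=(\hat A-A)b+R_1+R_2$, where
$$
R_1:=-\sum_{t,h}\varphi_t\kappa(h/m)\,(\hat A-A)\Delta z_t\,\zeta_{t-h},\qquad R_2:=\sum_{t,h}\varphi_t\kappa(h/m)\,\Delta u_{0t}\,\zeta_{t-h}.
$$
Condition on the innovations up to time $2n$. The increments that appear in $R_1$ and $R_2$ are i.i.d. and independent of them.

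The term $R_1$ has conditional mean $-(\hat A-A)\Sigma\hat\gamma$. Its conditional variance is at most $C|\hat A-A|^2|\hat\gamma|^2m/T$. Thus $(\hat A-A)b+R_1=O_p(\delta_T)$.

Summation by parts gives
$$
R_2=\sum_{t,h}D_{t,h}\,u_{0t}\zeta_{t-h},\qquad D_{t,h}:=\varphi_t\kappa(h/m)-\varphi_{t+1}\kappa((h+1)/m).
$$
There are $O(Tm)$ nonzero coefficients, each of size $O(1/(Tm))$. The conditional variance of $R_2$ is therefore $O_p(1/(Tm))$.

Let $\Gamma_h:=\operatorname{Cov}(u_{0t},u_{1,t-h})$, so that $\Gamma_h=0$ for $h<0$ and $\sum_h\omega(h)|\Gamma_h|\le B^2$. The conditional mean of $R_2$ is
$$
\sum_{h\ge m}\big(\kappa(h/m)-\kappa((h+1)/m)\big)\Gamma_h\hat\gamma=O_p\Big(\frac1{m\,\omega(m)}\Big).
$$
By (B.9), $R_2=O_p(\delta_T)$. The matching lower bound is Theorem 5.1(ii). ∎
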